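\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}
\newtheorem{ass}{Assumption}
\renewcommand{\theass}{A.\arabic{ass}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\newcommand{\E}{\mathsf{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eH}{e_{\mathrm{H}}}
\newcommand{\ec}{e_{\mathrm{c}}}

\title{A filtering approach to optimal detection of coherent states\\
from photons counted at random times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the identification of one of $M$ laser pulses
$\alpha_1,\dots,\alpha_M$ by photon counting with feedback. The index $\theta$
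of the pulse is hidden. The receiver sees only the arrival times
$\tau_1<\tau_2<\cdots$ of a point process with intensity
\[
|\alpha_\theta(t)+u_t|^2,
\]
where $u$ is a control of its choice. In 1973 Dolinar showed that for $M=2$ such
receivers reach the Helstrom bound, the least error probability allowed by
quantum mechanics. We determine all piecewise analytic signal sets and priors
for which this is possible: the message must consist of independent bits sent on
disjoint sets of times. In every other case the error stays away from the bound,
even if arbitrary measurements on short pieces of the pulse are allowed. This
covers all phase, amplitude and pulse-position alphabets with $M\ge3$.

We also find how much quantum memory removes the gap. Dimension $M-1$ always
suffices and is sometimes necessary, and for a generic alphabet with a common
pulse shape dimension $M/2$ is necessary. The proofs start from a complex square
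root of the optimal filter, which solves a linear equation between the arrivals
and is multiplied by $\alpha+u$ at each of them.
\end{abstract}

\section{Introduction}

In optical communication a message $\theta\in\{1,\dots,M\}$ is carried by a laser
pulse with complex amplitude $\alpha_\theta(t)$. The corresponding quantum states,
called coherent states, are not orthogonal. Hence no receiver can have an error
probability below a certain positive number, the Helstrom bound
\cite{Hel,Hol,YKL}. This bound is a minimum over abstract measurements and gives
no design for a receiver. The usual equipment is much more limited: one adds a
local field to the signal, counts photons, and adjusts the local field in
response to the counts. Dolinar \cite{Dol} discovered that for two signals this
equipment is exactly optimal. His receiver was demonstrated in \cite{CMG}.

A counterpart for larger alphabets has been sought ever since. Nearly optimal
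feedback receivers were proposed for pulse-position modulation \cite{Dol2} and
for four phases \cite{Bon}; see \cite{Bec} for an experiment, and \cite{NGT} for a
receiver with the optimal error exponent. Da Silva, Guha and Dutton \cite{SGD}
suggested that feedback receivers may have an inherent limitation. They showed
that the bound can be reached with a quantum memory of dimension $M$ (see also
\cite{BCZ}). The closest work to ours is that of Nakahira, Kato and Usuda
\cite{NKU}. They bounded the performance of feedback receivers by a convex program
for sequential measurements, and found numerically that this bound falls short of
Helstrom's for ternary phase keying. To our knowledge, it has remained open which
signal sets admit an exact receiver, and even whether there is such a set of three
or more amplitudes of one pulse.

We settle this question. Apart from several copies of Dolinar's receiver working
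at different times, there are no exact receivers, and there are no sequences of
receivers that become exact in the limit.

Our filter resembles the one in the paper of Cvitani\'c, Liptser and Rozovskii \cite{CLR}
on tracking volatility from prices observed at random times. There the optimal
filter is reduced to a deterministic linear equation between observations and a
Bayes update at each observation, with ``structure functions'' that can be computed
in advance. We use a similar recursion for a complex square root of the filter. Gram
matrices play the role of the structure functions, and the Bayes update is multiplication
by an affine function of the signal. An exact receiver must finish on one of $M$
prescribed lines. This must remain true if one more photon arrives just before
the end, so the update has to carry these lines into one another. A symmetry of
the Helstrom measurement shows that it can only exchange them in pairs.

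The same analysis applies to receivers with a quantum memory. It gives lower
bounds on the dimension of the memory, and the exact value $M-1$ in the worst case.

Section~\ref{sec2} sets up the model and Section~\ref{sec3} contains the results.
They are proved in Section~\ref{sec4} and applied to standard modulation formats
in Section~\ref{sec5}.

\section{Mathematical model}\label{sec2}

Vectors in $\mathbb C^M$ are rows unless stated otherwise, so that $c^*c$ is the
matrix with entries $\bar c_jc_k$. The entrywise product of matrices is denoted by
$\circ$, and $F\succeq0$ means that $F$ is Hermitian and positive semidefinite. We
call $F$ and $C^*FC$ \emph{congruent} if $C$ is diagonal and invertible.

\subsection{Signals and observation times}

An \emph{ensemble} consists of bounded measurable functions
$\alpha_j:[0,T]\to\mathbb C$ and prior probabilities $p_j$, $j=1,\dots,M$, where
$M\ge2$.

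Let $N$ be a Poisson process of rate one under a reference probability $\mathsf P$,
with jump times $\tau_1<\tau_2<\cdots$. Let $(\mathcal G_t)$ be its filtration,
possibly enlarged by an independent initial randomization. A \emph{counting
receiver} is a complex predictable process $u$ with $\int_0^T|u_t|^2dt<\infty$, for
which the likelihoods
\[
L_j(t)=\prod_{\tau_i\le t}|\alpha_j(\tau_i)+u_{\tau_i}|^2\,
\exp\int_0^t\bigl(1-|\alpha_j(s)+u_s|^2\bigr)ds
\]
are martingales. Every bounded predictable $u$ qualifies. Given $\theta=j$, the
observations have the law $L_j(T)\,\mathsf P$, under which $N$ has intensity
$|\alpha_j+u|^2$. At time $T$ the receiver announces the most probable message. The
best performance of counting receivers is thus
\[
\ec=\inf_u\Bigl(1-\E\max_jp_jL_j(T)\Bigr).
\]

Define the \emph{structure matrices}
\begin{equation}\label{G}
G_{s,t}(j,k)=\exp\int_s^t\Bigl(\bar\alpha_j\alpha_k-\tfrac12|\alpha_j|^2
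-\tfrac12|\alpha_k|^2\Bigr)dr .
\end{equation}
This is the Gram matrix of the coherent states of the light received during
$(s,t]$. It is positive semidefinite, has unit diagonal and has no zero entries.
It is positive definite if the signals are distinct in $L^2(s,t)$. Clearly
$G_{r,s}\circ G_{s,t}=G_{r,t}$.

Choose a vector $c(0)$ with $|c_j(0)|^2=p_j$, and set
\[
Q_0=c(0)^*c(0),\qquad \Gamma=Q_0\circ G_{0,T}.
\]
The phases of $c(0)$ have no effect on any error probability, and we shall change
them when convenient. For $F\succeq0$ let
\begin{equation}\label{S}
S(F)=\max\Bigl\{\sum_kF_k(k,k):\ F_k\succeq0,\ F_1+\dots+F_M=F\Bigr\}.
\end{equation}
If $F$ is the Gram matrix of vectors $\psi_j$, then the decompositions in
\eqref{S} are exactly those of the form
$F_k(j,l)=\langle\psi_j,\Pi_k\psi_l\rangle$, where $(\Pi_k)$ is a quantum
measurement. The \emph{Helstrom bound} is therefore
\[
\eH=1-S(\Gamma).
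\]

\subsection{Receivers with memory}

Let $0=t_0<\dots<t_n=T$. A \emph{receiver with memory $m$} along this partition is a
sequence of integrable random matrices $Q_i\succeq0$ of rank at most $m$, adapted to
some filtration $(\mathcal F_i)$, which starts from $Q_0$ and satisfies
\begin{equation}\label{rec}
\E(Q_{i+1}\mid\mathcal F_i)=Q_i\circ G_{t_i,t_{i+1}} .
\end{equation}
Its error probability is $1-\E S(Q_n)$. Take the infimum of the error over all such
receivers along partitions of mesh at most $\varepsilon$, and denote by $e_m$ the
limit of this infimum as $\varepsilon\downarrow0$.

\begin{remark}
This definition describes the following device. At each step it performs an
arbitrary quantum operation on the next piece of light and on a register. From
one step to the next it keeps an unlimited classical record and a register of
dimension $m$. We may assume that the record names the Kraus operators applied,
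since extra information cannot increase the error. Then $Q_i$ is the Gram matrix
of the $M$ unnormalized states of the register, and \eqref{rec} says that the
operation preserves the trace. Conversely, two families of vectors with the same
Gram matrix are related by an isometry, so every solution of \eqref{rec} comes
from such a device. The case $m=1$ is that of purely classical memory. It allows
any detector, linear or not, on each piece of light.
\end{remark}

We shall see in Section~\ref{sec4} that
\begin{equation}\label{chain}
\eH\le e_m\le e_1\le\ec .
\end{equation}

\subsection{Assumptions}

We work under two assumptions. Both pass to subfamilies of the signals.

\begin{ass}\label{A0}
All $p_j$ are positive, and the $\alpha_j$ are distinct in $L^2(0,T)$.
\end{ass}

\begin{ass}\label{A1}
One has $\alpha_j=\varphi\,a_j$, where $\varphi$ is bounded and measurable and the
$a_j$ are piecewise analytic. That is, $[0,T]$ is a finite union of intervals, in
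the interior of each of which every $a_j$ agrees with a function analytic on the
closed interval.
\end{ass}

Assumption~\ref{A1} holds for step functions and for trigonometric polynomials. It
also holds for every \emph{single-pulse ensemble}, by which we mean
$\alpha_j=z_j\varphi$ with $z_j\in\mathbb C$ and $\|\varphi\|_{L^2}=1$.

\section{Main results and an introductory example}\label{sec3}

\subsection{Main results}

\begin{theorem}\label{main}
Under Assumptions \ref{A0} and \ref{A1} the following statements are equivalent.
\begin{enumerate}
\item[(1)] $\ec=\eH$.
\item[(2)] $e_1=\eH$.
\item[(3)] $M=2^r$, and the messages can be labeled by $x\in\{0,1\}^r$ so that
\begin{equation}\label{box}
\alpha_x=\alpha_0+\sum_{i=1}^rx_id_i,\qquad
d_id_l=0\ \text{ a.e. for }i\ne l,\qquad
p_x=\prod_{i=1}^rq_i(x_i),
\end{equation}
for some functions $d_i$ and probability distributions $q_i$ on $\{0,1\}$.
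\end{enumerate}
\end{theorem}

\begin{theorem}\label{memory}
\begin{enumerate}
\item[(1)] For every ensemble satisfying Assumption \ref{A0} and every partition,
some receiver with memory $M-1$ has error exactly $\eH$.
\item[(2)] For every $M\ge3$ there is a nonempty open set of parameters $(z,p)$ for
which the single-pulse ensemble has $e_{M-2}>\eH$.
\item[(3)] Fix any distinct $z_1,\dots,z_M\in\mathbb C$, and consider the
single-pulse ensemble $\alpha_j=\sqrt b\,z_j\varphi$. For Lebesgue almost every pair
of an energy scale $b>0$ and a prior $p$, one has $e_m>\eH$ whenever $m<M/2$.
\end{enumerate}
\end{theorem}

\subsection{Remarks}

1. The numbers $\ec$ and $e_m$ are defined by infima. So when \eqref{box} fails,
the gap is uniform over all controls. It cannot be closed by stronger local fields
or faster feedback, nor by limits of counting receivers such as adaptive homodyne
detection. The proof uses compactness and does not give the size of the gap.

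2. In a single-pulse ensemble all differences of signals are multiples of
$\varphi$, so \eqref{box} forces $r=1$. This gives the following statement.

\begin{corollary}\label{cor}
For a single-pulse ensemble, $\ec=\eH$ if and only if $M=2$, whatever the
amplitudes and the positive priors.
\end{corollary}

3. The receiver of \cite{SGD} stores $\lceil\log_2M\rceil$ qubits. By
Theorem~\ref{memory}(3), for a generic single-pulse ensemble at most one of them
can be saved.

4. The light is processed in the order of its arrival. A fixed interferometer
placed before the receiver is covered (Example~\ref{exppm}). Receivers that store
several independent modes and mix them adaptively are not.

\begin{example}[Networks of beam splitters]
Feed a single pulse $z_\theta\varphi$ and auxiliary laser beams of the same shape
into a finite network of beam splitters, phase shifters and photon counters, whose
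settings may depend on earlier counts. Each detected beam has amplitude
$\lambda z_\theta+v$, and the numbers $|\lambda|^2$ add up to at most one. Its count
is Poisson with mean $|\lambda z_\theta+v|^2$. If $\lambda\neq0$, a counting receiver
gets the same count by using $u=(v/\lambda)\varphi$ on a time interval that carries
the fraction $|\lambda|^2$ of the energy. If $\lambda=0$, the count is independent
noise. By Corollary~\ref{cor}, for $M\ge3$ all these networks miss the Helstrom
bound by an amount that does not depend on their size.
\end{example}

\section{Proofs}\label{sec4}

We first lift the filter to a matrix martingale and show that an exact receiver
keeps this martingale in a cone with $M$ generators. We then examine this
constraint near the end of the signal.

\subsection{A square root of the filter}

For a counting receiver, define $c(t)\in\mathbb C^M$ by the recursion
\begin{align}
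\dot c_j&=\Bigl(\tfrac12-\tfrac12|\alpha_j|^2-\bar u\alpha_j-\tfrac12|u|^2\Bigr)c_j
&&\text{between arrivals},\label{flow}\\
c_j(\tau_i)&=\bigl(\alpha_j(\tau_i)+u_{\tau_i}\bigr)\,c_j(\tau_i-)
&&\text{at arrivals}.\label{jump}
\end{align}
Then $|c_j|^2=p_jL_j$, so the posterior probability of $\theta=j$ is
$|c_j|^2/|c|^2$. The system \eqref{flow}--\eqref{jump} has the form of the filter in
\cite[Theorem 3.1]{CLR}. Linear equations for amplitudes are also familiar in
quantum filtering \cite{BB}.

\begin{lemma}\label{lmart}
For $s\le t$,
$\E\bigl(c(t)^*c(t)\mid\mathcal G_s\bigr)=\bigl(c(s)^*c(s)\bigr)\circ G_{s,t}$.
\end{lemma}

\begin{proof}
Let $X_t=\bar c_j(t)c_k(t)/G_{0,t}(j,k)$ and
$\rho=\overline{(\alpha_j+u)}(\alpha_k+u)$. By \eqref{G}, \eqref{flow} and
\eqref{jump},
\[
dX_t=X_{t-}(\rho_t-1)(dN_t-dt).
\]
Thus $X$ is a local martingale. Its modulus is at most a constant times the
martingale $L_j+L_k$, so it is a martingale.
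\end{proof}

A matrix of rank one can only be decomposed in \eqref{S} into multiples of itself,
so $S(c^*c)=\max_j|c_j|^2$. Hence a counting receiver is a receiver with memory $1$
along every partition, with the same error. This proves $e_1\le\ec$.

\subsection{The cone of an exact receiver}

The next lemma is a form of the classical optimality conditions
\cite{Bel,Hol,YKL}. We include the proof.

\begin{lemma}\label{lhel}
A positive definite matrix $\Gamma$ has a unique factorization
$\Gamma=H\Delta_0H$ in which $H$ is positive definite with unit diagonal and
$\Delta_0$ is positive and diagonal. The factors are real analytic functions of
$\Gamma$. Let $h_k$ be the rows of $H$, and put
\[
\D=\{H\Delta H:\Delta\succeq0\text{ diagonal}\}
=\Bigl\{\sum_k\delta_kh_k^*h_k:\delta_k\ge0\Bigr\}.
\]
Then for $F\succeq0$,
\begin{equation}\label{Phi}
\Phi(F):=\tr(H^{-1}F)-S(F)\ge0,
\end{equation}
with equality if and only if $F\in\D$.
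\end{lemma}

\begin{proof}
Let $V$ maximize $\sum_j|V_{jj}|^2$ subject to $V^*V=\Gamma$. Multiplying its rows by
phases, we may assume that $D=\diag(V_{jj})\succeq0$. By maximality and the
Cauchy--Schwarz inequality, $\operatorname{Re}\tr(UVD)\le\tr(VD)$ for every unitary
$U$. The polar decomposition then gives $VD\succeq0$.

Suppose that $V_{jj}=0$. Then column $j$ of $VD$ vanishes, and so does row $j$.
Since $V$ is invertible, there is an $l$ with $V_{jl}\neq0$, and necessarily
$V_{ll}=0$. Exchanging rows $j$ and $l$ increases the sum, which is impossible. So
$D$ is invertible, and we can take $H=D^{-1}(VD)D^{-1}$ and $\Delta_0=D^2$.

Now take any such factorization. Since $h_kH^{-1}h_k^*=1$, every vector $x$
satisfies
\[
|x_k|^2=|xH^{-1}h_k^*|^2\le xH^{-1}x^*,
\]
with equality exactly for the multiples of $h_k$. Hence
$F_k(k,k)\le\tr(H^{-1}F_k)$ for $F_k\succeq0$, with equality exactly for the
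multiples of $h_k^*h_k$. This proves \eqref{Phi} and its case of equality. It also
shows that the terms of any optimal decomposition of $\Gamma$ are multiples of the
$h_k^*h_k$. A second factorization gives an optimal decomposition with nonzero
terms, so its rows are proportional, hence equal, to the $h_k$. This proves
uniqueness.

Finally, $(H,\Delta_0)\mapsto H\Delta_0H$ is an analytic bijection between manifolds
of dimension $M^2$, so it suffices to show that its derivative is injective. Let
\[
\dot H\Delta_0H+H\Delta_0\dot H+H\dot\Delta H=0,
\]
where $\dot H$ is Hermitian with zero diagonal and $\dot\Delta$ is diagonal.
Multiplying by $H^{-1}\dot HH^{-1}$ and taking the trace gives
$2\tr(\Delta_0\dot HH^{-1}\dot H)=0$. So $\dot H=0$, and then $\dot\Delta=0$.
\end{proof}

From now on $H$, $\Delta_0$ and $\D$ are those of the matrix $\Gamma$ of the
ensemble. Since $\Gamma$ has no zero entries, $H$ is \emph{irreducible}: the graph
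of its nonzero entries is connected. A change of the phases of $c(0)$ conjugates
$H$ by a diagonal unitary matrix.

We say that the ensemble has \emph{property $(R_m)$} if for every $t\in[0,T]$ there
is a random matrix $Q\succeq0$ of rank at most $m$ such that
\begin{equation}\label{R}
\E Q=Q_0\circ G_{0,t},\qquad Q\circ G_{t,T}\in\D .
\end{equation}
Cutting the pulse into two parts is the relaxation behind \cite{NKU}. Related
necessary conditions for local discrimination of quantum states appear in
\cite{CH,KKB}.

\begin{lemma}\label{lred}
One has $e_m\ge\eH$. If $e_m=\eH$, then $(R_m)$ holds.
\end{lemma}

\begin{proof}
The function $S$ is positively homogeneous and superadditive. It is upper
semicontinuous, because the decompositions of a bounded set of matrices form a
bounded set. Hence $\Phi$ is homogeneous, convex and lower semicontinuous.

By \eqref{rec}, $Q_i\circ G_{t_i,T}$ is a martingale with initial value $\Gamma$ and
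final value $Q_n$. Since $S(\Gamma)=\tr(H^{-1}\Gamma)$, Jensen's inequality gives
\begin{equation}\label{excess}
\bigl(1-\E S(Q_n)\bigr)-\eH=\E\Phi(Q_n)\ge\E\Phi(Q_i\circ G_{t_i,T})\ge0 .
\end{equation}

Assume that $e_m=\eH$ and fix $t$. Take a sequence of receivers, indexed by $\nu$,
whose errors tend to $\eH$ and whose meshes tend to zero. Let $t^\nu\to t$ be points
of their partitions and $Q^\nu$ the corresponding matrices. Let $\mu_\nu$ be the
law of $Q^\nu/\tr Q^\nu$ under the probability with density $\tr Q^\nu$. Then
\[
\int Q\,d\mu_\nu=Q_0\circ G_{0,t^\nu},\qquad
\int\Phi(Q\circ G_{t^\nu,T})\,d\mu_\nu\to0 .
\]
These measures live on the compact set of matrices $Q\succeq0$ of trace one and
rank at most $m$. If $\mu$ is a weak limit point, then
$\int\Phi(Q\circ G_{t,T})\,d\mu=0$ by lower semicontinuity. A random matrix with law
$\mu$ satisfies \eqref{R}.
\end{proof}

This also completes the proof of \eqref{chain}.

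\subsection{The end of the signal}

Let $T_*>0$ be the least $t$ such that all signals coincide a.e.\ on $[t,T]$. By
Assumption~\ref{A1} there are an integer $\ell\ge0$ and a nonconstant vector $z$
such that
\[
a_j(t)-a_1(t)=(T_*-t)^\ell\bigl(z_j+o(1)\bigr),\qquad t\uparrow T_* .
\]
The quantity $s=\int_t^{T_*}|\varphi(r)|^2(T_*-r)^{2\ell}dr$ is positive for $t<T_*$
and tends to zero. The matrix $G_{t,T}$ is congruent to
\begin{equation}\label{K}
K_t(j,k)=\exp\int_t^T\overline{(\alpha_j-\alpha_1)}(\alpha_k-\alpha_1)\,dr
=1+s\,\bar z_jz_k+o(s).
\end{equation}
Put
\begin{equation}\label{B}
Z=\diag(z_j),\qquad V=\Delta_0^{1/2}H,\qquad B=VZV^{-1}.
\end{equation}
Thus $V^*V=\Gamma$, and $\D$ consists of the matrices $V^*\Delta V$ with
$\Delta\succeq0$ diagonal. Up to an affine change, $B$ is the Bayes update
\eqref{jump} at the end of the signal, written in the basis of the rows of $V$.

An affine change of $z$ multiplies all off-diagonal entries of $B$ by the same
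nonzero number. So for a single-pulse ensemble the next lemma can be applied with
$z$ equal to the vector of amplitudes.

\begin{lemma}\label{llast}
Assume $(R_m)$.
\begin{enumerate}
\item[(a)] Each row of $B$ has at most $2m-1$ nonzero entries off the diagonal.
\item[(b)] If $m\le M-2$ and $B_{1l}\ne0$ for all $l\ge2$, then
\begin{equation}\label{ratio}
\sum_{k,l\ge2,\ k\ne l}\frac{|B_{kl}|^2}{|B_{1l}|^2}\ge\frac1M .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $k$ and $t<T_*$. In \eqref{R} write $Q\circ G_{t,T}=V^*\Delta V$, with
$\Delta=\diag(\delta_l)$. Then $\E\Delta=I$, so some realization has $\Delta\neq0$
and $\tr\Delta\le M\delta_k$. Rescale it so that $\delta_k=1$. By the congruence of
$G_{t,T}$ and $K_t$, there is a matrix $Y\succeq0$ of rank at most $m$ with
\[
V^*\Delta V=(V^*YV)\circ K_t .
\]
As $t\uparrow T_*$, the matrix $\Delta$ stays bounded, and by \eqref{K} so does $Y$.
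Since $F\circ(z^*z)=Z^*FZ$, we obtain
\begin{equation}\label{exp}
\Delta=Y+sB^*YB+o(s)=Y+sB^*\Delta B+o(s).
\end{equation}
The diagonal of the second expression gives
\begin{equation}\label{low}
\delta_l\ge s|B_{kl}|^2+o(s).
\end{equation}

(a) By the first expression in \eqref{exp}, $\Delta$ is within $o(s)$ of a matrix of
rank at most $2m$. So all but its $2m$ largest entries are $o(s)$. Since
$\delta_k=1$, the claim follows from \eqref{low}.

(b) Take $k=1$. The kernel of $Y$ contains a two-dimensional space of column
vectors. Along a sequence $t\uparrow T_*$ we may assume that these spaces converge
to a space $\mathcal N$, that $\Delta\to\Delta^\infty=\diag(\delta_l^\infty)$, and that
$\delta_l/s\to\eta_l\in[0,\infty]$ for each $l$. Let $I=\{l:\eta_l<\infty\}$. Then
$1\notin I$, and $\delta_l^\infty=0$ for $l\in I$.

A unit vector $y\in\ker Y$ satisfies $\delta_ly_l=s(B^*\Delta By)_l+o(s)$ by
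\eqref{exp}. Hence each $y\in\mathcal N$ is supported in $I$ and satisfies
$\eta_ly_l=(B^*\Delta^\infty By)_l$ for $l\in I$. Choose $y\in\mathcal N$ with
$y\neq0$ and $(By)_1=0$. By \eqref{low},
\[
\sum_{l\in I}|B_{1l}y_l|^2\le\sum_{l\in I}\eta_l|y_l|^2
=\sum_{i\notin I,\ i\ne1}\delta_i^\infty\Bigl|\sum_{l\in I}B_{il}y_l\Bigr|^2 .
\]
Now $\delta^\infty_i\le M$ and the Cauchy--Schwarz inequality give \eqref{ratio}.
\end{proof}

For $m=1$, part (a) says that the update links each row of $H$ to at most one
other row. The next lemma describes the Hermitian matrices for which this can
happen. Write
\[
g(\gamma)=\begin{pmatrix}1&\gamma\\ \gamma&1\end{pmatrix},\qquad 0<\gamma<1 .
\]

\begin{lemma}\label{lalg}
Let $H$ be positive definite and irreducible, with unit diagonal, and let $z$ be
nonconstant. Suppose that each row of $A=HZH^{-1}$ has at most one nonzero entry off
the diagonal. Then, after relabeling and conjugating by a diagonal unitary matrix,
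$H=H'\otimes g(\gamma)$, where $H'$ is positive definite with unit diagonal.
\end{lemma}

\begin{proof}
Draw an arrow $k\to k'$ if $k'\ne k$ and $A_{kk'}\neq0$. If no arrow leaves $k$, call
$k$ terminal. In that case $HZ=AH$ shows that $z$ is constant on $\supp h_k$. For an
arrow $k\to k'$ the same identity reads
\begin{equation}\label{link}
H_{k'j}=\kappa_k(z_j-w_k)H_{kj}\qquad\text{for all }j,
\end{equation}
where $w_k=A_{kk}$ and $\kappa_k=1/A_{kk'}$. In particular
$\supp h_{k'}\subset\supp h_k$. Taking $j=k'$ and $j=k$, we find that $H_{kk'}\neq0$
and
\begin{equation}\label{edge}
\frac{z_k-w_k}{z_{k'}-w_k}=|H_{kk'}|^2\in(0,1).
\end{equation}
So $v_k:=z_{k'}-z_k\ne0$.

Let $k\to k'$ and $j\to j'$ be arrows such that the four entries of $H$ in the rows
$k,k'$ and the columns $j,j'$ are nonzero. By \eqref{link},
\[
\frac{H_{k'j'}H_{kj}}{H_{k'j}H_{kj'}}=1+\frac{v_j}{z_j-w_k}.
\]
Exchanging the two arrows conjugates the left-hand side. Therefore
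\begin{equation}\label{herm}
\beta_{kj}:=\frac{z_j-w_k}{v_j}\qquad\text{satisfies}\qquad
\beta_{kj}=\overline{\beta_{jk}} .
\end{equation}

\emph{Step 1: every cycle of arrows has length two.}
The rows $h_k$ of a cycle have a common support, which contains the cycle. So the
matrix $\beta$, with both indices in the cycle, is Hermitian.

The function $w$ is not constant on the cycle, for otherwise $|z_k-w|$ would
strictly increase around it by \eqref{edge}. The function $z$ is not constant on it
either. Hence the row space of $\beta$ is spanned by $(1/v_j)$ and $(z_j/v_j)$ and has
dimension two. The column space lies in the span of $(1)$ and $(w_k)$, so it equals
this span and contains the constants. Since $\beta$ is Hermitian, the row space
contains the constants as well. This means that $v_j$ is an affine function of
$z_j$:
\[
z_{j'}=\omega z_j+\xi\qquad\text{on the cycle}.
\]
Here $\omega\ne1$, since the $v_j$ are nonzero and add up to zero. Shifting $z$ and $w$
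by the same constant, we may take $\xi=0$. Then the $z_j$ are nonzero,
$\sum_j1/z_j=0$, and
\[
\beta_{kj}=\frac{1-w_k/z_j}{\omega-1}.
\]
The average of all entries of $\beta$ is thus $1/(\omega-1)$, and it must be real.
Since $\omega$ is a root of unity, $\omega=-1$. So $z$ takes two values on the cycle.
By \eqref{link}, the principal submatrix of $H$ on the cycle then has rank at most
two. It is positive definite, so the cycle has length two.

Applying \eqref{link} twice shows that $z$ satisfies a quadratic equation on the
common support of a cycle $\{k,k'\}$. So it takes only the values $z_k$ and $z_{k'}$
there.

\emph{Step 2: every index is terminal or lies in a cycle.}
Otherwise some arrow $l\to k$ enters a terminal index, or enters a cycle from
outside. We know that $l\in\supp h_k$ and $z_l\neq z_k$, so $k$ is not terminal. Hence
$k$ lies in a cycle $\{k,k'\}$, and $z_l=z_{k'}$. The rows $h_l$ and $h_k$ do not vanish
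at $k$ and $k'$, so \eqref{herm} applies to the arrows $l\to k$ and $k'\to k$. It gives
\[
\beta_{lk'}=\overline{\beta_{k'l}}=\overline{\beta_{k'k'}}=\beta_{k'k'},
\]
that is, $w_l=w_{k'}$. By \eqref{link}, $h_l$ and $h_{k'}$ are then proportional on
$\supp h_k$, which contains $l$ and $k'$. The principal submatrix on $\{l,k'\}$ is
singular, which is a contradiction.

\emph{Step 3: the tensor product.}
If all indices were terminal, $z$ would be constant by irreducibility. So there is
a cycle $\{k,k'\}$. If $H_{kj}\ne0$, then $\supp h_j$ contains both $k$ and $k'$. Hence
$j$ is not terminal, and $z$ takes the same two values on the cycle of $j$. By
irreducibility, all indices lie in cycles with these two values.

Label the indices by $(a,x)$, where $a$ names the cycle and $x\in\{0,1\}$ names the
value of $z$. Choose the phases so that the diagonal blocks of $H$ are $g(\gamma_a)$.
By \eqref{link}, the row $(a,1)$ equals the row $(a,0)$ times $\gamma_a$ in the columns
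with $x=0$, and times $1/\gamma_a$ in the others. Together with $H=H^*$, this gives
two expressions for the block $(a,b)$:
\[
\begin{pmatrix}\lambda&\gamma_a\mu\\ \gamma_a\lambda&\mu\end{pmatrix}
=\begin{pmatrix}\lambda&\gamma_b\lambda\\ \gamma_b\mu&\mu\end{pmatrix}.
\]
Hence $\lambda=\mu$, and $\gamma_a=\gamma_b$ unless the block is zero. By irreducibility
all $\gamma_a$ are equal, and $H=H'\otimes g(\gamma)$ with $H'$ a principal submatrix of
$H$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We need one more lemma, which treats four signals.

\begin{lemma}\label{lsq}
Suppose that $(R_1)$ holds and $H=g(\gamma_1)\otimes g(\gamma_2)$. Then \eqref{box} holds
for this labeling, with $r=2$.
\end{lemma}

\begin{proof}
A nonzero $F\in\D$ has positive entries. It satisfies
\begin{equation}\label{lin}
F_{xx}+F_{yy}=(\gamma_i+\gamma_i^{-1})F_{xy}
\end{equation}
when $x$ and $y$ differ exactly in coordinate $i$, and also $F_{00,11}=F_{01,10}$.
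Indeed, these relations hold for each $h_k^*h_k$.

Fix $t$ and write $G=G_{t,T}$. Call $c\ne0$ a solution if $(c^*c)\circ G\in\D$. By
$(R_1)$ solutions exist. A solution has no zero entries, and its phases are
determined by $G$ up to a common factor. Its moduli satisfy
\begin{equation}\label{mod}
\frac{|c_x|}{|c_y|}+\frac{|c_y|}{|c_x|}=(\gamma_i+\gamma_i^{-1})|G_{xy}|,\qquad
\frac{|c_{00}c_{11}|}{|c_{01}c_{10}|}=\chi(t):=\frac{|G_{01,10}|}{|G_{00,11}|}.
\end{equation}

We claim that $\chi\equiv1$. Let $t_*<T$ be the largest $t$ such that the four signals
coincide a.e.\ on $[0,t]$. For $t>t_*$ the matrix $Q_0\circ G_{0,t}$ has rank greater
than one, so by \eqref{R} there are two solutions that are not proportional. Their
ratios of moduli differ on some edge of the square. By the second relation in
\eqref{mod}, the ratios on this edge and the parallel one are, in a suitable order,
$\rho,\chi\rho$ for one solution and $\rho',\chi\rho'$ for the other, with
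$\rho\ne\rho'$. The first relation gives $\rho\rho'=1$ and $\chi^2\rho\rho'=1$. So
$\chi(t)=1$ for $t>t_*$. The function $\chi$ is continuous, and constant on $[0,t_*]$,
which proves the claim.

Now let $c$ be a solution and $F=(c^*c)\circ G=H\Delta H$. Since $\chi=1$, the diagonal
$(|c_x|^2)$ of $F$ is a tensor product. It is the image of $(\delta_x)$ under the
invertible matrix $g(\gamma_1^2)\otimes g(\gamma_2^2)$. So $\Delta$ is a tensor product, and
hence so is $F$.

Let $(x,x')$ and $(y,y')$ be edges in different directions. Then
\[
\exp\int_t^T\overline{(\alpha_{x'}-\alpha_x)}(\alpha_{y'}-\alpha_y)\,dr
=\frac{G_{x'y'}G_{xy}}{G_{x'y}G_{xy'}}
=\frac{F_{x'y'}F_{xy}}{F_{x'y}F_{xy'}}=1 .
\]
The integral is continuous in $t$ and vanishes at $T$. So it vanishes for all $t$,
and the integrand is zero a.e. The function
$\alpha_{11}-\alpha_{10}-\alpha_{01}+\alpha_{00}$ is a difference of two edges in either
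direction. It is therefore orthogonal to itself, and vanishes. Finally, $c(0)$ is a
solution at $t=0$, so $p_{00}p_{11}=p_{01}p_{10}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Statement (1) implies (2) by \eqref{chain}.

\emph{(2) implies (3).} By Lemma~\ref{lred}, $(R_1)$ holds. We first show that this
property passes to the slices of a tensor product. Let $H=H'\otimes H''$, where both
factors are positive definite with unit diagonal. Let $I$ be the set of indices
$(a,x)$ with $x$ fixed. The principal submatrix of $H\Delta H$ on $I$ is
\[
H'\Delta'H',\qquad \delta'_a=\sum_y\delta_{(a,y)}|H''_{yx}|^2 .
\]
Taking $\Delta=\Delta_0$ and using the uniqueness in Lemma~\ref{lhel}, we see that $H'$
is the matrix associated with the signals in $I$ and their conditional priors.
Restricting \eqref{R} to $I$ and dividing by $p(I)$ shows that this smaller ensemble
has property $(R_1)$.

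The matrices $B$ and $HZH^{-1}$ have the same zero entries. So
Lemmas~\ref{llast}(a) and \ref{lalg} give $H=H'\otimes g(\gamma)$. By the preceding
paragraph and induction on $M$,
\[
H=g(\gamma_1)\otimes\dots\otimes g(\gamma_r)
\]
for a suitable labeling and suitable phases. By the same paragraph,
Lemma~\ref{lsq} applies to every two-dimensional face of $\{0,1\}^r$. Hence all mixed
second differences of $x\mapsto\alpha_x$ and of $x\mapsto\log p_x$ vanish, and edges in
different directions have product zero. This is \eqref{box}.

\emph{(3) implies (1).} This is Dolinar's construction \cite{Dol}, applied to each
bit. Both $\ec$ and $\eH$ are infima of linear functions of $p$ with coefficients in
$[0,1]$, so they are continuous in $p$. We may therefore assume that
$q_i(0)\ne q_i(1)$. Define $\rho_i(t)>1$ by
\begin{equation}\label{rho}
\rho_i+\rho_i^{-1}=\bigl(q_i(0)q_i(1)\bigr)^{-1/2}
\exp\Bigl(\tfrac12\int_0^t|d_i|^2\,ds\Bigr).
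\end{equation}
Keep a guess for each bit $i$. Start from its more probable value, and flip the guess
at each arrival in the set $\{d_i\ne0\}$. On this set the signal depends only on bit
$i$. Let $d=\pm d_i$ be the signal for the other value minus the signal for the guess,
and choose $u$ so that
\[
\alpha+u=\frac{d}{\rho_i^2-1}\ \text{ for the guess},\qquad
\alpha+u=\frac{\rho_i^2d}{\rho_i^2-1}\ \text{ for the other value}.
\]
Outside these sets put $u=0$. This control is bounded.

The posterior remains a product, and the odds in favor of the $i$th guess remain
equal to $\rho_i^2$. Indeed, this is true at $t=0$. Between arrivals the logarithm of
the odds grows at the rate $|d_i|^2(\rho_i^2+1)/(\rho_i^2-1)$, which is the derivative of
$\log\rho_i^2$ by \eqref{rho}. An arrival changes the odds from $\rho_i^2$ to
$\rho_i^{-2}$, and the guess flips. So the probability of a correct decision is
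$\prod_i(1+\gamma_i^2)^{-1}$, where $\gamma_i=1/\rho_i(T)$.

On the other hand, for suitable phases $\Gamma=\bigotimes_i\Gamma_i$. Here $\Gamma_i$ has
diagonal $q_i$ and, by \eqref{rho}, off-diagonal entries $(\gamma_i+\gamma_i^{-1})^{-1}$.
It follows that $g(\gamma_i)^{-1}\Gamma_ig(\gamma_i)^{-1}$ is diagonal. By
Lemma~\ref{lhel},
\[
S(\Gamma)=\prod_i\tr\bigl(g(\gamma_i)^{-1}\Gamma_i\bigr)=\prod_i(1+\gamma_i^2)^{-1}.
\]
Hence $\ec=\eH$.
\end{proof}

\subsection{Proof of Theorem \ref{memory}}

To apply Lemma~\ref{llast} we need priors for which $B$ can be computed. We use the
parametrization of optimal measurements by weighted square roots \cite{Bel}.

\begin{lemma}\label{ltri}
Let $G_{0,T}=R^*R$, where $R$ is upper triangular with positive diagonal. For fixed
signals there is a sequence of priors along which $B\to RZR^{-1}$.
\end{lemma}

\begin{proof}
Write $G=G_{0,T}$, and put
\[
W=\diag(\varepsilon^j),\qquad X=(WGW)^{1/2},\qquad
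D=\diag(X_{jj}^{1/2}),\qquad H=D^{-1}XD^{-1}.
\]
Then $HD^2H=D^{-1}WGWD^{-1}$. Up to a scalar, this is $\Gamma$ for the prior
$p_j\propto\varepsilon^{2j}/X_{jj}$, with $c_j(0)=\sqrt{p_j}$. So $V$ is a multiple of
$XD^{-1}$, and $B=R_\varepsilon ZR_\varepsilon^{-1}$ with $R_\varepsilon=XW^{-1}$.

We have $R_\varepsilon^*R_\varepsilon=G$, so $R_\varepsilon$ is bounded. Its diagonal is
positive, and $R_\varepsilon(k,j)=\varepsilon^{k-j}\overline{R_\varepsilon(j,k)}$. Hence every
limit point as $\varepsilon\to0$ is upper triangular, and equals $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{memory}]
(1) We construct $Q_i$ of rank at most $M-1$ with $Q_i\circ G_{t_i,T}\in\D$. This holds for
$i=0$. Given $Q_i$, let $\widetilde Q=Q_i\circ G_{t_i,t_{i+1}}$. If $\widetilde Q$ is singular,
take $Q_{i+1}=\widetilde Q$.

Otherwise, consider the real vector space of Hermitian matrices $Q$ such that
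$Q\circ G_{t_{i+1},T}$ lies in the span of $\D$. It contains $\widetilde Q$ and has dimension
$M\ge2$, so it contains a nonzero matrix $W$ of trace zero. The line
$\widetilde Q+\mathbb RW$ meets the positive semidefinite cone in a bounded segment with
singular endpoints. Let $Q_{i+1}$ be one of the two endpoints, chosen at random with mean
$\widetilde Q$. The matrix $Q_{i+1}\circ G_{t_{i+1},T}$ lies in the span of $\D$, and it is
positive semidefinite by Schur's product theorem. So it lies in $\D$.

At the end $Q_n\in\D$, and the error is $\eH$ by \eqref{excess}. For $M=2$ this argument
recovers the local discrimination of two pure states \cite{WSHV}.

(2) Take $\alpha_j=\sqrt b\,z_j\varphi$ with $z_1=0$ and $z_j=3^{-j}$ for $j\ge2$, and let
$b\to\infty$. The matrix $G=G_{0,T}$ has entries $\exp(-b(z_j-z_k)^2/2)$. So $R\to I$, and
$G_{kl}=o(G_{1l})$ for $1<k<l$. We have $R_{1l}=G_{1l}$ and
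\[
R_{kk}R_{kl}=G_{kl}-\sum_{i<k}R_{ik}R_{il}.
\]
By induction on $k$, $R_{kl}=o(G_{1l})$ for $1<k<l$.

The matrix $\widehat B=RZR^{-1}$ is upper triangular and bounded, and
$\widehat B_{11}=0$. From $\widehat BR=RZ$ we get
\[
\widehat B_{kl}R_{ll}=R_{kl}z_l-\sum_{k\le i<l}\widehat B_{ki}R_{il}.
\]
Hence $\widehat B_{1l}\sim z_lG_{1l}$ for $l\ge2$, and $\widehat B_{kl}=o(G_{1l})$ for $1<k<l$.
For large $b$, therefore, $\widehat B_{1l}\ne0$ for $l\geq2$ and $\widehat B$ violates
\eqref{ratio}. By Lemma~\ref{ltri} the same is true of $B$ for some prior. By the
continuity in Lemma~\ref{lhel} it remains true for nearby amplitudes and priors.
Lemmas~\ref{llast}(b) and \ref{lred} give $e_{M-2}>\eH$.

(3) By Lemmas~\ref{llast}(a) and \ref{lred}, it suffices to show that
$\prod_{l\ge2}B_{1l}\ne0$ for almost all $(b,p)$. By Lemma~\ref{lhel} this product is real
analytic on a connected set, so one point where it is nonzero is enough. By
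Lemma~\ref{ltri} we only need one $b$ with $(RZR^{-1})_{1l}\ne0$ for all $l\ge2$.

These conditions do not change if we shift $z$ or replace $G_{0,T}$ by a congruent
matrix. So let $z_1=0$ and $R^*R=K$, where $K_{jk}=\exp(b\bar z_jz_k)$. The first row of $R$
is $(1,\dots,1)$. The $l$th column $y$ of $R^{-1}$ is supported in $\{1,\dots,l\}$, and
$(Ky)_i=0$ for $i<l$. If $(RZR^{-1})_{1l}=\sum_jz_jy_j$ vanishes, then the entire function
\[
f(w)=\sum_{j\le l}y_je^{wz_j}
\]
has a double zero at $0$ and zeros at $b\bar z_2,\dots,b\bar z_{l-1}$.

Suppose that this happens along a sequence $b\to0$. Normalize $y$ and pass to a limit.
By Hurwitz's theorem we obtain a vector $y\ne0$ for which $f$ has a zero of order at
least $l$ at $0$. That is, $\sum_{j\le l}y_jz_j^n=0$ for $0\le n<l$. This contradicts the
invertibility of the Vandermonde matrix. So every sufficiently small $b$ has the
required property.
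\end{proof}

\section{Examples}\label{sec5}

We apply the results to three common formats.

\begin{example}[Phase-shift keying]
Let $\alpha_j=\sqrt b\,\omega^j\varphi$ for $0\le j<M$, where $\omega=e^{2\pi i/M}$, and let the
priors be equal. By Theorem~\ref{main}, $e_1>\eH$ for every $M\ge3$ and every $b>0$. For
$M=4$ the message does consist of two independent bits, but they occupy the same times.

Equal priors could lie in the exceptional set of Theorem~\ref{memory}(3), so we treat
the memory directly. The matrix $\Gamma$ is circulant, hence $V=\Gamma^{1/2}$. Its
eigenvectors $f_n=(\omega^{nj})_j$ have eigenvalues proportional to
$\lambda_n=\sum_{k\equiv n}b^k/k!$, and $f_nZ=f_{n+1}$, with indices taken modulo $M$.
Therefore
\[
B_{0l}=\frac1M\sum_{n=0}^{M-1}\sqrt{\frac{\lambda_n}{\lambda_{n+1}}}\;\omega^{(n+1)l},
\qquad
\lim_{b\to0}\sqrt b\,B_{0l}=\frac1M\sum_{n=1}^{M-1}\sqrt n\,\omega^{nl}.
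\]
For $\zeta=\omega^l\ne1$ the limit is nonzero, because
\[
(1-\zeta)\sum_{n=1}^{M-1}\sqrt n\,\zeta^n
=\sum_{n=1}^{M-1}\bigl(\sqrt n-\sqrt{n-1}\bigr)(\zeta^n-1)
\]
has negative real part. By analyticity and Lemma~\ref{llast}(a), memory $M/2$ is
necessary for all $b$ outside a discrete set.
\end{example}

\begin{example}[Pulse positions and interferometers]\label{exppm}
Let the signals be constant on each of $n$ equal time slots, so that they are vectors in
$\mathbb C^n$. A fixed interferometer, as in the receivers of \cite{Guha}, applies a
unitary matrix to these vectors before the slots are read. This does not change $\eH$.

By Theorem~\ref{main}, an interferometer that makes $\ec=\eH$ exists if and only if the
vectors are the vertices of a box whose edges are orthogonal in $\mathbb C^n$, and the
prior is a product. In pulse-position modulation the signals are nonzero and mutually
orthogonal. They are affinely independent, so they contain no parallelogram. For $M\ge3$
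a gap thus remains after any fixed interferometer, at every energy and for every prior.
\end{example}

\begin{example}[Binary codes]
Let the words $x$ of a code $\mathcal C\subset\{0,1\}^n$ be equally likely, and send $x$ with
amplitude $(-1)^{x_i}a$ in slot $i$, where $a\neq0$. Condition \eqref{box} says that
$\mathcal C$ is obtained from one word by flipping, independently, several disjoint blocks
of positions. So the Helstrom bound for block decoding can be reached without quantum
memory exactly for the translates of linear codes generated by words with disjoint
supports.
\end{example}

\end{document}
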